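\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{The near isotropic $L_p$ dual Minkowski problem\\ in the whole range $-n<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}^n_o}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{problem}[lemma]{PROBLEM}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 2$ and $-n<p<1$. We show that the $L_p$ $q$th dual Minkowski problem on $S^{n-1}$ has exactly one solution if $q$ is near $n$ and the density is near $1$ in the $L_\infty$ norm. No symmetry or continuity of the density is assumed, and the solution is a Lipschitz function of the density. The statement is false at both endpoints $p=-n$ and $p=1$. This answers a question of B\"or\"oczky, Chen, Liu and Saroglou, who treated $-1<p<1$ and densities H\"older close to $1$. For $q\leq n$ near $n$, we prove uniqueness up to the sharp threshold $p<q-n+1$. In the even case, we cover all $p\geq -n$ and $q\leq n$ with $p\neq q$ and $(p,q)\neq(-n,n)$.
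\end{abstract}

\noindent{\bf MSC classes:} 52A20 (35J96)

\section{Introduction}

Firey's study of worn stones \cite{Fir74} raised the question whether a convex body with uniform cone volume measure has to be a ball. This is the case $p=0$ and $f\equiv1$ of Lutwak's $L_p$ Minkowski problem \cite{Lut93}, which prescribes the density $f$ of the $L_p$ surface area measure. For $f\equiv 1$, the so-called isotropic case, the answer is positive for all $-n<p<1$ by Brendle, Choi, Daskalopoulos \cite{BCD17} (see Andrews \cite{And03} for $n=2$). For general $f$, there may be several solutions when $p<1$. The present paper is about the persistence of uniqueness when $f$ is near $1$.

We first fix some terminology; more details are given in Section~\ref{secNotation}. Let $n\geq 2$, and let $\KK$ be the set of convex bodies in $\R^n$ that contain the origin $o$, possibly on the boundary. We write $h_K$ for the support function of $K\in\KK$, and $\nu_K$ for its Gauss map. The $L_p$ $q$th dual curvature measure (Huang, Lutwak, Yang, Zhang \cite{HLYZ16}, Lutwak, Yang, Zhang \cite{LYZ18}, B\"or\"oczky, Fodor \cite{BoF19}) is given for Borel sets $\omega\subset S^{n-1}$ by
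\begin{equation}\label{Cdef}
\widetilde C_{p,q,K}(\omega)=\int_{\nu_K^{-1}(\omega)}\|y\|^{q-n}\langle y,\nu_K(y)\rangle^{1-p}\,d\HH^{n-1}(y).
\end{equation}
We allow $o\in\partial K$ whenever $p<1$ and $q>0$, and otherwise we assume $o\in{\rm int}\,K$. For $q=n$, \eqref{Cdef} is the $L_p$ surface area measure. The $L_p$ dual Minkowski problem asks for $K$ with
\begin{equation}\label{problem}
d\widetilde C_{p,q,K}=f\,d\HH^{n-1},
\end{equation}
which is the Alexandrov form of the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\left(\|\nabla h\|^2+h^2\right)^{\frac{q-n}2}h^{1-p}\det(\nabla^2h+hI)=f\qquad\mbox{on }S^{n-1}.
\end{equation}

For $q=n$, $0\leq p<1$ and $f$ H\"older close to $1$, uniqueness is due to Chen, Feng, Liu \cite{CFL22}, B\"or\"oczky, Saroglou \cite{BoS24} and Hu, Ivaki \cite{HuI25}. The result closest to ours is the following.

\begin{theo}[B\"or\"oczky, Chen, Liu, Saroglou \cite{BCLS}]\label{old}
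Let $\alpha\in(0,1)$ and $-1<p<1$. If $|q-n|$ and $\|f-1\|_{C^\alpha}$ are small enough in terms of $n,\alpha,p$, then \eqref{problem} has a unique solution in $\KK$.
\end{theo}

Problem~1.4 in \cite{BCLS} asks whether this is true for $q=n$ and $-n<p\leq-1$. The difficulty is that for $-n<p<-1$, two-sided bounds on $f$ do not prevent solutions from degenerating (Jian, Lu, Wang \cite{JLW15}). The subsequent near isotropic results known to us, namely \cite{BCLS2} and Chen, Tang, Wang \cite{CTW}, concern $p\geq0$ and again assume H\"older closeness.

We answer this question and remove the H\"older hypothesis. Let us say that $(p,q)$ has \emph{property} (U) with constants $\eps_0,C>0$ if the following holds. For every measurable $f$ with $\|f-1\|_\infty<\eps_0$, equation \eqref{problem} has exactly one solution $K_f\in\KK$, this solution satisfies $o\in{\rm int}\,K_f$, and for any two such densities $f$ and $g$,
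\begin{equation}\label{Lip}
\|h_{K_f}-h_{K_g}\|_{L_\infty(S^{n-1})}\leq C\|f-g\|_\infty .
\end{equation}

\begin{theo}\label{main}
For $n\geq2$ and $-n<p<1$, there exist $\eps_0,C>0$ depending only on $n$ and $p$ such that $(p,q)$ has property {\rm(U)} with constants $\eps_0,C$ whenever $|q-n|<\eps_0$. If in addition $f\in C^\alpha(S^{n-1})$ for an $\alpha\in(0,1)$, then $h_{K_f}$ is a positive $C^{2,\alpha}$ solution of \eqref{MA}.
\end{theo}
\noindent{\bf Remark.} Neither endpoint can be included. For $f\equiv1$ and $q=n$, every centered ellipsoid with the volume of the unit ball is a solution if $p=-n$, and small translates of the unit ball are solutions if $p=1$. Constant densities show that the linear rate in \eqref{Lip} is optimal.\\

Next we give ranges in which the distance of $q$ from $n$ does not depend on $p$. Here the constants in (U) may depend on $n$, $p$ and $q$.

\begin{theo}\label{ranges}
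For $n\geq2$, there exists $\delta_n\in(0,1)$ such that a pair $(p,q)\neq(-n,n)$ has property {\rm(U)} in each of the following cases.
\begin{description}
\item{(a)} $n-\delta_n<q\leq n$ and $-n\leq p<q-n+1$;
\item{(b)} $n-1<q\leq n$ and $-n\leq p\leq-1$;
\item{(c)} $1\leq q\leq n$ and $-n\leq p<1-n$;
\item{(d)} $q=n$ and $-n-\delta_n<p<-n$.
\end{description}
\end{theo}
\noindent{\bf Remarks.}
\begin{itemize}
\item For each $q$, the bound $q-n+1$ in (a) cannot be replaced by a larger number, even for $f\equiv1$ (Lemma~\ref{bifurcation}).
\item For $f\equiv1$ and smooth positive solutions, uniqueness in the range $-n<p\leq-1$, $n-1\leq q<n$ was proved by Hu, Ivaki \cite{HuI24}; see also Li, Wan \cite{LiW2}.
\item Case (d) uses the recent isotropic uniqueness theorem proved independently by Liu, Lu \cite{LiuLu}, Wan \cite{Wan} and Rajpal \cite{Raj}. If $n=2$, our proof covers $-7<p<-2$.
\end{itemize}

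The cases (a), (b) and (c) lie in the triangle
$$
T=\{(p,q):\ p\geq-n,\ q\leq n,\ q-p\geq n-1\},
$$
whose vertices are $(-n,n)$, $(1,n)$ and $(-n,-1)$. At each vertex, the isotropic problem has non-constant solutions: centered ellipsoids, translated balls, and polars of translated balls, respectively. For bodies of revolution, there are no other exceptions in $T$.

\begin{theo}\label{revolution}
Let $(p,q)\in T$ be different from the vertices of $T$. Let $h$ be a smooth positive solution of \eqref{MA} with $f\equiv1$ and $\nabla^2h+hI>0$. If $h(x)$ depends only on $\langle x,e\rangle$ for some $e\in S^{n-1}$, then $h\equiv1$.
\end{theo}

For the isotropic problem in the plane, see Li, Wan \cite{LiW}. Theorems~\ref{ranges} and \ref{revolution} suggest the following question, which we do not settle.

\begin{problem}
Does {\rm(U)} hold for every $(p,q)\in T\setminus\{(-n,n)\}$ with $q-p>n-1$?
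\end{problem}

In the even case, near isotropic uniqueness under H\"older closeness was proved in \cite{BCLS} for $-1<p<q<\min\{n,n+p\}$ with $q>0$. Other ranges were treated by J.~Hu \cite{Hu} for $p=0$, and by Cabezas-Moreno, Hu \cite{CMH} for $1<p<q\leq n$. We reach the range in which Ivaki, Milman \cite{IvM23} classified the even isotropic solutions, apart from the scale invariant case $p=q$.

\begin{theo}\label{even}
Let $n\geq 2$, $p\geq-n$ and $q\leq n$, where $p\neq q$ and $(p,q)\neq(-n,n)$. Then {\rm(U)} holds within the class of even densities and $o$-symmetric convex bodies.
\end{theo}

These results rest on $C^0$ estimates. We call $K$ an \emph{$\eps$-solution for $(p,q)$} if it satisfies \eqref{problem} for some $f$ with $\|f-1\|_\infty\leq\eps$.

\begin{theo}\label{C0}
Let $K_m$ be an $\eps_m$-solution for $(p_m,q_m)$, where $\eps_m\to0$ and $(p_m,q_m)\to(p,q)$. Then $K_m$ tends to the unit ball provided that
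\begin{description}
\item{(i)} either $-n<p\leq-1$ and $n-1<q\leq n$,
\item{(ii)} or $-1<p<1$ and $q=n$.
\end{description}
\end{theo}

\begin{theo}\label{super}
For $p<-n$, there exist $\eps,C>0$ depending on $n$ and $p$ such that every $\eps$-solution $K$ for $(p,n)$ satisfies $C^{-1}\leq h_K\leq C$ on $S^{n-1}$.
\end{theo}

For Theorem~\ref{C0} (i), we apply the local Brunn-Minkowski inequality to a multiple of the position vector. For $f\equiv1$, this method comes from Ivaki, Milman \cite{IvM23} and Hu, Ivaki \cite{HuI24}, and it was used for stability when $p=0$ in \cite{HuI25} and \cite{Hu}. We extend it to Alexandrov solutions whose boundary may contain the origin, and extract a scale invariant gradient estimate that rules out degeneration. Part (ii) sharpens the $C^0$ estimate in \cite{BCLS} and uses the same normalization. We include a full proof because we also need the limiting case $p\to1$.

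Section~\ref{secNotation} collects notation, and Section~\ref{secReg} deals with regularity. The two parts of Theorem~\ref{C0} are proved in Sections~\ref{secBasic} and \ref{secBlow}, Theorem~\ref{super} in Section~\ref{secSuper}, and Theorem~\ref{revolution} in Section~\ref{secRev}. Section~\ref{secUnique} contains the proofs of Theorems~\ref{main}, \ref{ranges} and \ref{even}.

\section{Notation and basic notions}\label{secNotation}

Our reference for convexity is Schneider \cite{Sch14}. We write $B^n$ for the unit ball. For $K\in\KK$, we write $|K|$ for the volume, $S_K$ for the surface area measure, $\varrho_K$ for the radial function, and $K^*$ for the polar. An integral with no domain indicated is taken over $S^{n-1}$, and $dx$ (often omitted) stands for $d\HH^{n-1}(x)$. Throughout,
$$
d=n-1,\qquad a=n+p,\qquad b=n-q,
$$
and an $\eps$-solution always has $\eps\leq\frac12$. The letters $c$ and $C$ denote positive constants that do not depend on the body. When dealing with a sequence, we often drop the index $m$.

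For $h=h_K|_{S^{n-1}}$, we set, wherever the derivatives exist,
$$
X=\nabla h+hx,\qquad \rho=\|X\|=\sqrt{h^2+\|\nabla h\|^2},\qquad R=\nabla^2h+hI.
$$
Thus $X(x)$ is the point of $\partial K$ with exterior normal $x$. The differential of $X$ is $R$, and $\rho\nabla\rho=R\nabla h$. The cofactor matrix $U$ of $R$ is divergence free (here $U=1$ if $n=2$).

The measure $h\,dS_K$ is $n$ times the cone volume measure. We will use that $\int x\,dS_K=o$, and that for $q>0$,
\begin{equation}\label{total}
\widetilde C_{0,q,K}(S^{n-1})=q\int_K\|y\|^{-b}\,dy<\infty .
\end{equation}
The measure $\widetilde C_{p,q,K}$ is homogeneous of degree $q-p$ in $K$. It is weakly continuous on the bodies that contain $o$ in their interior \cite{LYZ18}, and $S_K$ is weakly continuous on all convex bodies. For Lipschitz $u$ on $S^{n-1}$,
\begin{equation}\label{gradint}
\int\nabla u=d\int u\,x .
\end{equation}
The eigenvalues of $-\Delta$ on $S^{n-1}$ are $k(k+n-2)$ for $k\geq0$, that is, $0$, $n-1$, $2n$, $3n+3,\ldots$. The even eigenfunctions correspond to even $k$.

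The local Brunn-Minkowski inequality (see \cite{KoM22,IvM23}) says that if $h$ is smooth and positive with $R>0$, then every smooth $\phi$ satisfies
\begin{equation}\label{BM}
d\,\min_{t\in\R}\int(\phi-t)^2h\,dS_K\leq\int h^2\langle U\nabla\phi,\nabla\phi\rangle\,dx .
\end{equation}
We also use the following classification of isotropic solutions.

\begin{theo}\label{isotropic}
Let $q=n$ and $f\equiv1$. Then $h\equiv1$ is the only smooth positive solution of \eqref{MA} with $R>0$ in the following cases.
\begin{description}
\item{(i)} $-n<p<1$ \ {\rm(\cite{BCD17}, and \cite{And03} for $n=2$)}.
\item{(ii)} $-n-\delta<p<-n$ for some $\delta=\delta(n)>0$ \ {\rm(\cite{LiuLu,Wan,Raj}; for $n=2$ one may take $\delta=5$ by \cite{And03})}.
\end{description}
\end{theo}

\section{Regularity of near isotropic solutions}\label{secReg}

The following results are due to Caffarelli \cite{Caf90a,Caf90b}; see also Figalli \cite{Fig17}.

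\begin{theo}[Caffarelli]\label{Caff}
Let $v$ be convex on an open convex set $\Omega\subset\R^d$, and let $\det D^2v=F$ in the Alexandrov sense, where $F$ is bounded between positive constants.
\begin{description}
\item{(i)} A set on which $v$ agrees with a supporting affine function is a single point, or has no extreme point in $\Omega$.
\item{(ii)} If $v$ is strictly convex, then $v\in C^{1,\beta}_{\rm loc}$ for some $\beta>0$. If also $F\in C^\alpha_{\rm loc}$ with $0<\alpha<1$, then $v\in C^{2,\alpha}_{\rm loc}$.
\item{(iii)} For $1<r<\infty$, there is $\eps(d,r)>0$ with the following property. If $F_0>0$ is a constant and $|F/F_0-1|\leq\eps(d,r)$ on a section of $v$ compactly contained in $\Omega$, then the $L_r$ norm of $D^2v$ on the section of half the height is bounded in terms of $d$, $r$, $F_0$ and the inradius and diameter of the section.
\end{description}
\end{theo}

Part (i) of the next lemma is as in \cite[Section 3]{BCLS}.

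\begin{lemma}\label{regular}
Let $K$ be an $\eps$-solution with density $f$, and let $\Omega=\{h>0\}\subset S^{n-1}$.
\begin{description}
\item{(i)} $\HH^{n-1}(S^{n-1}\setminus\Omega)=0$, $h\in C^1(\Omega)$, and
\begin{equation}\label{SK}
dS_K=f\,h^{p-1}\rho^b\,dx\qquad\mbox{on }\Omega .
\end{equation}
If $o\in{\rm int}\,K$, then $K$ is strictly convex with $C^1$ boundary; moreover, $h$ is $C^{2,\alpha}$ if $f\in C^\alpha$, and $h$ is smooth if $f$ is.
\item{(ii)} If $\eps\leq\eps_1(n)$, then $h\in W^{2,n}_{\rm loc}(\Omega)$, and $dS_K=\det R\,dx$ on $\Omega$.
\item{(iii)} If $K_m\to B^n$ are $\eps_m$-solutions for bounded $(p_m,q_m)$ and $\eps_m\to0$, then $h_m\to1$ in $C^1$ and in $W^{2,r}$ for every $r<\infty$.
\end{description}
\end{lemma}
\begin{proof}
By \eqref{Cdef}, $\widetilde C_{p,q,K}$ vanishes on $\{h=0\}$, so this set is a null set. On compact subsets of $\Omega$, the measure $S_K$ has a density bounded between positive constants. Hence Theorem~\ref{Caff} applies to $v(y)=h_K(e+y)$, $y\in e^\bot$, near $o$, for every $e\in\Omega$.

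Suppose that $h_K$ is linear on a normal cone of $K$ of dimension at least two that meets $\Omega$. This cone is generated by its extreme rays, so $h_K>0$ on one of them. This contradicts Theorem~\ref{Caff} (i). Thus the functions $v$ are strictly convex near $o$, and therefore $C^{1,\beta}$. This gives \eqref{SK}, where $h^{p-1}\rho^b$ is positive and locally H\"older continuous. The rest of (i) and (ii) follows from Theorem~\ref{Caff} and Schauder estimates.

In (iii), convexity gives $h_m\to1$ in $C^1$, and hence $\det R_m\to1$ uniformly. The sections of a fixed small height of the functions $v$ converge to those belonging to $B^n$. Therefore $R_m$ is eventually bounded in each $L_r$. Since $\int\tr R_m=d\int h_m$, we have
$$
\int(\tr R_m-d-\log\det R_m)\to0 .
$$
The integrand is the sum of $\lambda-1-\log\lambda\geq0$ over the eigenvalues $\lambda$ of $R_m$. Thus $R_m\to I$ in measure, and then in each $L_r$.
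\end{proof}

\begin{lemma}\label{polar}
If $K$ is an $\eps$-solution for $(p,q)$ with $o\in{\rm int}\,K$ and $\eps\leq\frac14$, then $K^*$ is a $2\eps$-solution for $(-q,-p)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{regular}, the map $\tau(v)=\nu_K(\varrho_K(v)v)$ is a homeomorphism of $S^{n-1}$, and the analogous map for $K^*$ is $\tau^{-1}$. In polar coordinates, \eqref{problem} says that $\tau$ pushes $\varrho_K^q\,dv$ forward to $fh_K^p\,dx$. As $h_{K^*}=1/\varrho_K$ and $\varrho_{K^*}=1/h_K$, the map $\tau^{-1}$ pushes $\varrho_{K^*}^{-p}\,dx$ forward to $(f\circ\tau)^{-1}h_{K^*}^{-q}\,dv$.
\end{proof}

We need \eqref{BM} for non-smooth bodies that may have $o$ on their boundary. Fix a smooth non-decreasing function $\chi$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and set $\chi_s=\chi(h/s)$ for $s>0$.

\begin{lemma}\label{BMweak}
Let $K\in\KK$ and $\Omega=\{h>0\}$, and assume that $h\in W^{2,n}_{\rm loc}(\Omega)$. Then \eqref{BM}, with the integrals taken over $\Omega$, holds for every bounded $\phi\in W^{1,n}_{\rm loc}(\Omega)$.
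\end{lemma}
\begin{proof}
Let $h_j$ be obtained by mollifying $h$ over ${\rm SO}(n)$ and adding $1/j$. These are smooth positive support functions with $R_j>0$. They tend to $h$ uniformly and in $W^{2,n}_{\rm loc}(\Omega)$. Thus \eqref{BM} passes to the limit for $\phi\in C_c^\infty(\Omega)$. It extends to all $\phi\in W^{1,n}$ with compact support in $\Omega$, by H\"older's inequality and the embedding $W^{1,n}\subset C^0$ on $S^{n-1}$.

The integral $\int\tr U_j$ is a fixed multiple of the $(n-2)$th intrinsic volume of the corresponding body, so $\int_\Omega\tr U<\infty$. For general $\phi$, apply \eqref{BM} to $\chi_s\phi$ and let $s\to0$. The term created by the cutoff disappears, because
$$
\int h^2\phi^2\langle U\nabla\chi_s,\nabla\chi_s\rangle\leq C\int_{\{s<h<2s\}}\tr U\to0,
$$
where $C$ does not depend on $s$.
\end{proof}

\section{The basic estimate and the proof of Theorem~\ref{C0} (i)}\label{secBasic}

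For $\beta\geq-1$, we consider
$$
M_\beta=\int h^p\rho^{\beta+2},\qquad N_\beta=\int h^p\rho^\beta\|\nabla h\|^2 .
$$
The ratio $N_\beta/M_\beta$ is invariant under dilations. We first show that it controls the shape of $K$.

\begin{lemma}\label{round}
Let $K_m$ be an $\eps_m$-solution for $(p_m,q_m)$, where $\eps_m\to0$ and $(p_m,q_m)\to(p,q)$ with $p\neq q$. Let $\beta_m\geq-1$ be bounded. If $M_{\beta_m}<\infty$ and $N_{\beta_m}/M_{\beta_m}\to0$, then $K_m\to B^n$.
\end{lemma}
\begin{proof}
Let $\lambda_m$ be the median of $h_m$, and replace $K_m$ by $K_m/\lambda_m$. With $s=p_m+\beta_m+2$ and $t=\|\nabla h\|/h$, we have
$$
M_\beta=\int h^s(1+t^2)^{1+\beta/2},\qquad N_\beta=\int h^st^2(1+t^2)^{\beta/2}.
$$
Separating $t\geq1$ and $t<1$ gives $M_\beta\leq2N_\beta+C\int h^s$. Hence $N_\beta=o(1)\int h^s$, where $\int h^s\leq M_\beta<\infty$. If $0<\tau\leq1$ and $t\geq\tau$, then $\beta\geq-1$ implies $t^2(1+t^2)^{\beta/2}\geq\tau t/2$. So $\int h^st\leq\tau\int h^s+2N_\beta/\tau$ for every such $\tau$, and therefore
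$$
\int h^{s-1}\|\nabla h\|=o(1)\int h^s .
$$
Let $\Lambda(u)=\int_1^uz^{s-1}dz$. Apply the $L_1$ Poincar\'e inequality to $\Lambda(\max\{h,\tau\})$, which has median zero, and let $\tau\to0$. This yields
$$
\int|\Lambda(h)|\leq C\int h^{s-1}\|\nabla h\|=o(1)\int\big(1+s\Lambda(h)\big).
$$
As $s$ is bounded, $\int|\Lambda(h)|\to0$, and so $h\to1$ in measure. Since $h(x)\geq\langle x,y\rangle$ for each point $y$ of the body, the bodies are bounded. Thus the functions $h$ are equi-Lipschitz, and $K_m/\lambda_m\to B^n$. Comparing the total masses in \eqref{problem} gives $\lambda_m^{q_m-p_m}\to1$, and hence $\lambda_m\to1$.
\end{proof}

Let $Q=\langle R\nabla h,\nabla h\rangle/\rho^2$, so that $0\leq Q\leq\tr R$. Using $\rho\nabla\rho=R\nabla h$, $\Delta h=\tr R-dh$ and $h^2=\rho^2-\|\nabla h\|^2$, we obtain
\begin{equation}\label{div}
{\rm div}\,(h^{p+1}\rho^\beta\nabla h)=h^p\rho^\beta\Big(h(\tr R+\beta Q)-d\rho^2+a\|\nabla h\|^2\Big).
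\end{equation}
If $k\in\R$ and $\phi=(\phi_1,\ldots,\phi_n)=\rho^{-k}X$, then a computation in an eigenbasis of $R$ gives
\begin{equation}\label{energy}
\sum_{i=1}^nh^2\langle U\nabla\phi_i,\nabla\phi_i\rangle=h^2\det R\cdot\rho^{-2k}\big(\tr R+(k^2-2k)Q\big).
\end{equation}

Let $K$ be an $\eps_1(n)$-solution, let $\beta\geq-1$, and assume $M_\beta<\infty$. The integral of $\chi_s$ times the left side of \eqref{div} is non-positive, because $\chi'\geq0$. Since $\tr R+\beta Q\geq0$, letting $s\to0$ shows that
\begin{equation}\label{parts}
0\leq\int h^{p+1}\rho^\beta(\tr R+\beta Q)\leq dM_\beta-aN_\beta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C0} (i)]
In this proof, $p,q,a,b$ stand for the values belonging to the $m$th body. For large $m$, we have $p<0$, $a\geq c>0$ and $-1\leq b\leq b_0$ for a fixed $b_0\in(0,1)$. Moreover, $b_-=\max\{-b,0\}\to0$. We set
$$
M=M_{-b},\quad N=N_{-b},\quad J=\int h^p,\quad V=\int h^p\rho^b,\quad G=\int h^p\nabla h .
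$$
By \eqref{SK} and \eqref{total}, $J$ and $V$ are finite, and hence so are $M$, $N$ and $G$. By Lemma~\ref{round}, it suffices to prove that $N/M\to0$.

\smallskip
\noindent{\it Step 1: the basic estimate.} We apply Lemma~\ref{BMweak} to the coordinates of the bounded function $\phi=\rho^{-b}X$. We have
$$
\tr R+(b^2-2b)Q\leq(1+b_-)(\tr R-bQ).
$$
For $0\leq b\leq1$, this follows from $b^2\leq b$, and for $b<0$, from $Q\leq\tr R$. Since $h\det R=fh^p\rho^b$, formulas \eqref{energy} and \eqref{parts} yield
\begin{equation}\label{step1}
(1-\eps_m)\,d\,\min_{y\in\R^n}\int\|\phi-y\|^2h^p\rho^b\leq(1+\eps_m)(1+b_-)(dM-aN).
\end{equation}
The minimum equals $M-\|\int h^pX\|^2/V$. Apply \eqref{gradint} to $(h+\tau)^{p+1}$ and let $\tau\to0$. This gives $\int h^{p+1}x=\frac{p+1}dG$, and therefore
$$
\int h^pX=G+\frac{p+1}d\,G=\frac ad\,G .
$$
Substituting in \eqref{step1} and dividing by $a$, we arrive at
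\begin{equation}\label{basic}
N\leq\frac ad\cdot\frac{\|G\|^2}V+o(1)M .
\end{equation}
The Cauchy-Schwarz inequality gives $\|G\|^2\leq NV$. If $\lim p_m<-1$, then $\lim a/d<1$, and \eqref{basic} implies $N/M\to0$.

\smallskip
\noindent{\it Step 2: the case $p_m\to-1$.} Now $a/d\to1$, and we need a definite gain in the Cauchy-Schwarz inequality. Suppose that $N\geq cM$ along a subsequence. As \eqref{basic} is invariant under dilations, we may rescale so that $K\subset B^n$ and $e\in K$ for some $e\in S^{n-1}$. After this, $h\,dS_K$ is a constant multiple of $fh^p\rho^b\,dx$.

On the cap $\{\langle x,e\rangle\geq\frac12\}$, we have $\frac12\leq h\leq\rho\leq1$. Hence
\begin{equation}\label{cap}
M\geq c\qquad\mbox{and}\qquad\int\langle x,v\rangle^2h^p\rho^b\geq c\quad\mbox{for all }v\in S^{n-1}.
\end{equation}
The width of $K$ in the direction $e$ is at least $1$, so each section of $K$ orthogonal to $e$ has $(n-1)$-volume at most $n|K|$. Since $\|y\|^{-b}\leq|\langle y,e\rangle|^{-b_0}$ on $K$, we deduce from \eqref{total} that
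$$
\frac JV\leq3\,\frac{\int\rho^{-b}h\,dS_K}{\int h\,dS_K}=\frac{3q}{n|K|}\int_K\|y\|^{-b}\,dy\leq3q\int_{-1}^1|t|^{-b_0}\,dt\leq C .
$$
Let $\Lambda(u)=\int_1^uz^p\,dz$. If $|p+1|\leq\frac1{10}$, then $|\Lambda(u)|\leq Cu^{p/4}$ for $0<u\leq1$. By \eqref{gradint}, with the same approximation as above, $G=d\int\Lambda(h)\,x$. H\"older's inequality gives $\|G\|\leq CJ^{1/4}\leq CV^{1/4}$. Then \eqref{basic} and $N\geq cM$ imply
$$
c\leq N\leq C\|G\|^2/V\leq CV^{-1/2},
$$
so $V\leq C$. Let $v=G/\|G\|$. As $\nabla h$ is orthogonal to $x$, we have $\langle\nabla h,v\rangle^2\leq\|\nabla h\|^2(1-\langle x,v\rangle^2)$. By \eqref{cap} and $V\leq C$,
$$
\|G\|^2\leq N\int(1-\langle x,v\rangle^2)h^p\rho^b\leq(1-c)NV .
$$
Now \eqref{basic} gives $N/M\to0$, which is a contradiction.
\end{proof}

For $o$-symmetric bodies, there is no mean to subtract.

\begin{prop}\label{C0even}
For $(p,q)$ as in Theorem~\ref{even}, any sequence of $o$-symmetric $\eps_m$-solutions with $\eps_m\to0$ tends to $B^n$.
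\end{prop}
\begin{proof}
If $p=-n$, then $q<n$, and Lemma~\ref{polar} lets us pass to the pair $(-q,n)$. So we may assume $a>0$. The coordinates of $X$ are odd, and hence have mean zero with respect to $h\,dS_K$. Lemma~\ref{BMweak}, \eqref{energy} with $k=0$, and \eqref{parts} with $\beta=b\geq0$ yield
$$
(1-\eps_m)\,dM_b\leq(1+\eps_m)\int h^{p+1}\rho^b\,\tr R\leq(1+\eps_m)(dM_b-aN_b).
$$
Thus $N_b/M_b\to0$, and Lemma~\ref{round} applies.
\end{proof}

\section{Proof of Theorem~\ref{C0} (ii), and the limit $p\to1$}\label{secBlow}

For a linear subspace $L$ of dimension $k\geq1$, let $\sigma_L$ be the restriction of $\HH^{k-1}$ to $L\cap S^{n-1}$. We interpret $0^{p-1}$ as $\infty$ if $p<1$, and as $1$ if $p=1$. For $p<1$, the assertion $L=\R^n$ in the next lemma is Saroglou's non-existence theorem \cite{Sar}. The reflection in the proof is the one used to locate the entropy point in Guan, Ni \cite{GuN17} and Andrews, Guan, Ni \cite{AGN16}.

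\begin{lemma}\label{reflection}
Let $p\leq1$, $c>0$ and $K\in\KK$. Assume that $S_K=c\,h^{p-1}\sigma_L+S'$, where $S'$ is a non-negative measure concentrated on $\{h=0\}$. Then $S'=0$ and $L=\R^n$. If $p<1$, then also $o\in{\rm int}\,K$.
\end{lemma}
\begin{proof}
Let $w\in L\setminus\{o\}$ satisfy $h_K(w)=0$. If $\langle x,w\rangle>0$ and $x'$ is the reflection of $x$ in $w^\bot$, then $x$ is the sum of $x'$ and a positive multiple of $w$. Hence $h(x)\leq h(x')$, with strict inequality for $x$ near $w/\|w\|$. It follows that
\begin{equation}\label{refl}
\int\langle x,w\rangle\,h^{p-1}\,d\sigma_L\geq0,\quad\mbox{with strict inequality if }p<1 .
\end{equation}
Now consider
$$
w=\int x\,dS'=-c\int x\,h^{p-1}\,d\sigma_L .
$$
The second expression shows that $w\in L$, and the first that $0\leq h_K(w)\leq\int h\,dS'=0$. If $w\neq o$, then \eqref{refl} gives $-\|w\|^2\geq0$, which is absurd. So $w=o$. For $y\in{\rm int}\,K$, we have $\langle x,y\rangle<0$ on $\{h=0\}$, and therefore $S'=0$. As $S_K$ is not concentrated on a great subsphere, $L=\R^n$. Finally, $\int xh^{p-1}dx=o$, so for $p<1$, \eqref{refl} shows that $h$ has no zero.
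\end{proof}

Theorem~\ref{C0} (ii) is the case $p<1$ of the following statement.

\begin{prop}\label{blowup}
Let $K_m$ be an $\eps_m$-solution for $(p_m,q_m)$, where $p_m<1$, $q_m-p_m\geq n-1$ and $\eps_m\to0$. Assume that $(p_m,q_m)\to(p,n)$ with $-1<p\leq1$. Then a subsequence of $K_m$ tends to a ball of radius $1$. If $p<1$, this ball is $B^n$.
\end{prop}
\begin{proof}
We pass to subsequences freely. After rotations, the John ellipsoid of $K_m$ has half axes $r_{1,m}\leq\ldots\leq r_{n,m}=r_m$ parallel to a fixed orthonormal basis $e_1,\ldots,e_n$. Each ratio $r_{i,m}/r_m$ converges. Let $L$ be spanned by those $e_i$ for which the limit is positive. Define the diagonal matrix $A_m$ by $A_me_i=e_i$ if $e_i\in L$, and $A_me_i=(r_{i,m}/r_m)e_i$ otherwise. The bodies $\widetilde K_m=(r_mA_m)^{-1}K_m$ tend to some $\widetilde K\in\KK$. We write $\tilde h_m$ and $\tilde h$ for their support functions.

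Let $\pi_m(x)=A_mx/\|A_mx\|$. For a.e.\ $x$, this tends to $\pi(x)=(x|L)/\|x|L\|$, where $x|L$ is the orthogonal projection. We have $h_m(x)=r_m\|A_mx\|\,\tilde h_m(\pi_mx)$. As cone volumes are multiplied by the determinant under linear maps, $\pi_m$ pushes $h_m\,dS_{K_m}$ forward to $r_m^n\det A_m\cdot\tilde h_m\,dS_{\widetilde K_m}$. Therefore, \eqref{SK} yields for continuous $\varphi\geq0$ that
\begin{equation}\label{rescaled}
\int_{\{\tilde h_m>0\}}\varphi\,dS_{\widetilde K_m}=c_m\int\varphi(\pi_mx)\,g_m(x)\,dx,
\end{equation}
where $c_m=r_m^{p_m-q_m}/\det A_m$ and
$$
g_m(x)=f_m(x)\,\tilde h_m(\pi_mx)^{p_m-1}\,\|A_mx\|^{p_m}\,(\rho_m(x)/r_m)^{b_m}.
$$
From $h_m\leq\rho_m\leq2nr_m$, we obtain
\begin{equation}\label{bounds}
\tilde h_m(\pi_mx)\,\|A_mx\|\leq\rho_m(x)/r_m\leq2n,\qquad|\langle x,e_n\rangle|\leq\|A_mx\|\leq1 .
\end{equation}
Let $g(x)=\tilde h(\pi x)^{p-1}\|x|L\|^p$. As $b_m\to0$, \eqref{bounds} gives $g_m(x)\to g(x)$ for a.e.\ $x$ with $\tilde h(\pi x)>0$. Next, for a.e.\ $x$, \eqref{bounds} gives
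$$
g_m(x)\geq(1-o(1))\,\|x|L\|^p\,\tilde h_m(\pi_mx)^{p_m-1+\max\{b_m,0\}}.
$$
By our hypotheses, the last exponent is non-positive and tends to $p-1$. Hence $\liminf g_m\geq g$ holds a.e., also where $\tilde h(\pi x)=0$.

First let $\varphi$ have compact support in $\{\tilde h>0\}$. Since $p>-1$, \eqref{bounds} shows that $\varphi(\pi_mx)g_m(x)\leq C|\langle x,e_n\rangle|^{-s}$ for a fixed $s<1$ and large $m$. So the integral on the right of \eqref{rescaled} tends to $\int\varphi(\pi x)g(x)\,dx$, while the left side tends to $\int\varphi\,dS_{\widetilde K}$. We can choose $\varphi$ so that both limits are positive, because $\int\tilde h\,dS_{\widetilde K}>0$ and $\tilde h(e_n)+\tilde h(-e_n)>0$. Thus $c_m\to c_\infty\in(0,\infty)$, and
$$
\int\varphi\,dS_{\widetilde K}=c_\infty\int\varphi(\pi x)g(x)\,dx .
$$
For an arbitrary continuous $\varphi\geq0$, Fatou's lemma gives the same relation with ``$\geq$''. The image of $\|x|L\|^pdx$ under $\pi$ is finite and invariant under the orthogonal group of $L$, so it is a multiple of $\sigma_L$. Therefore, $\widetilde K$ satisfies the hypothesis of Lemma~\ref{reflection}.

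We conclude that $L=\R^n$, $A_m=I$ and $dS_{\widetilde K}=c_\infty\tilde h^{p-1}dx$. Now $c_m=r_m^{p_m-q_m}$, so $r_m$ has a positive finite limit, and $K_m$ tends to a body $K$ with $dS_K=h_K^{p-1}dx$. If $p=1$, then $K$ is a unit ball by the uniqueness in the Minkowski problem. If $p<1$, then $o\in{\rm int}\,K$ by Lemma~\ref{reflection}. In this case, $h_K$ is smooth by Lemma~\ref{regular}, and $K=B^n$ by Theorem~\ref{isotropic} (i).
\end{proof}

When $p\to1$, translated balls can be excluded if the density is close enough to $1$.

\begin{prop}\label{corner}
For each $\eta>0$, there is $\delta>0$ with the following property. If $(p,q)\in T$ and $1-\delta<p<1$, then every $(1-p)^2$-solution for $(p,q)$ satisfies $\|h-1\|_\infty\leq\eta$.
\end{prop}
\begin{proof}
Otherwise, Proposition~\ref{blowup} provides $(1-p_m)^2$-solutions with $p_m\to1$ whose support functions tend to $h_\infty=1+tz$. Here $0<t\leq1$, and $z=\langle x,e\rangle$ for some $e\in S^{n-1}$. Write $s_m=1-p_m=\kappa_m+b_m$, where $\kappa_m=q_m-p_m-d\geq0$ and $b_m\geq0$. We may assume that $b_m/s_m\to\beta\in[0,1]$.

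By \eqref{SK}, $dS_{K_m}=f_mF_m\,dx$ on $\{h_m>0\}$, where $F_m=h_m^{-\kappa_m}(\rho_m/h_m)^{b_m}$. In particular, $\int F_m\leq C$. For large $m$, we have $z<0$ on $\{h_m=0\}$. So $\int z\,dS_{K_m}=0$ implies $\int zf_mF_m\geq0$, and therefore
\begin{equation}\label{KW}
\int z\,\frac{F_m-1}{s_m}\geq-Cs_m .
\end{equation}
The functions $(F_m-1)/s_m$ are at least $-\log3$ for large $m$. Locally uniformly on $S^{n-1}\setminus\{-e\}$, they tend to
$$
F(z)=-(1-\beta)\log(1+tz)+\frac\beta2\log\left(1+\frac{t^2(1-z^2)}{(1+tz)^2}\right).
$$
Using uniform convergence on $\{z\geq0\}$ and Fatou's lemma on $\{z<0\}$, we deduce from \eqref{KW} that $\int zF(z)\,dx\geq0$. This is impossible, since $F(z)<F(-z)$ for $0<z<1$.
\end{proof}

\section{Proof of Theorem~\ref{super}}\label{secSuper}

For $f\equiv1$, the measure $h^pdx$ is isotropic by the obstruction of Chou, Wang \cite{ChW06}; this underlies the estimates in \cite{LiuLu,Wan,Raj}. We show that it stays almost isotropic under $L_\infty$ perturbations of $f$. The constants in this section depend on $n$ and $p$.

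Let $K$ be an $\eps$-solution for $(p,n)$. We have $\int h^p<\infty$ by \eqref{total}. Since $h$ is Lipschitz and $p\leq1-n$, it follows that $h>0$. Choose coordinates along the axes of the John ellipsoid of $K$, with half axes $r_1\leq\ldots\leq r_n$. Integrating ${\rm div}\,(h^px_j\nabla x_i)$ gives
\begin{equation}\label{CW}
p\int h^{p-1}X_ix_j=\int h^p\big((n+p)x_ix_j-\delta_{ij}\big).
\end{equation}
By the divergence theorem in $K$, $\int X_ix_j\,dS_K=\delta_{ij}|K|$. If $i\leq j$, then
$$
\int|X_ix_j|\,dS_K\leq2nr_i\cdot2\HH^{n-1}(K|e_j^\bot)\leq C\,\frac{r_i}{r_j}\,|K|\leq C|K|.
$$
As $dS_K=fh^{p-1}dx$ and $n|K|=\int fh^p$, we deduce from \eqref{CW} and $n+p\neq0$ that
$$
\int h^px_ix_j=\left(\frac{\delta_{ij}}n+O(\eps)\right)\int h^p
$$
for $i\leq j$, and by symmetry for all $i,j$. So if $\eps$ is small, then $\int h^p\langle x,e\rangle^2\geq\frac1{2n}\int h^p$ for every $e\in S^{n-1}$. Consequently,
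\begin{equation}\label{mass}
\int h^p\leq4n\int_{\{\langle x,e\rangle^2\geq\frac1{4n}\}}h^p .
\end{equation}

Rescale $K$ so that the minimal width of $K^*$ is $1$, and let it be attained in the direction $e$. Then $h(x)=1/\varrho_{K^*}(x)\geq|\langle x,e\rangle|$, and \eqref{mass} gives $\int\varrho_{K^*}^{|p|}=\int h^p\leq C$. As $|p|>n$, we have $|K^*|\leq C$. Also, $K^*$ contains a ball $y_0+2\tau B^n$ with $\tau=\tau(n)>0$. Therefore $K^*\subset CB^n$; that is, $h\geq c$.

Let $\omega$ be the radial projection of $y_0+\tau B^n$ to $S^{n-1}$, so that $\HH^{n-1}(\omega)\geq c$. Let $x=y/\|y\|$ with $y\in y_0+\tau B^n$. Since $y+\tau B^n\subset K^*$, we have
$$
1\geq\langle X(x),y\rangle+\tau\rho(x)\geq\tau\rho(x).
$$
Thus $h\leq\rho\leq1/\tau$ on $\omega$, and $\int_\omega h^p\geq c\geq c\int h^p$. The cone volume measure of $K$ is a multiple of $fh^pdx$, so $\omega$ has cone volume at least $c|K|$. The corresponding cones lie in $\tau^{-1}B^n$, whence $|K|\leq C$. Together with $h\geq c$, this gives $h\leq C$.

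Finally, the total mass in \eqref{problem} shows that the scaling factor is bounded between positive constants. \hfill$\Box$

\section{Proof of Theorem~\ref{revolution}}\label{secRev}

We write $h=h(\vartheta)$, where $\vartheta\in[0,\pi]$ is the angle of $x$ and $e$, and we distinguish two cases. The gluing in Case 1 is an idea of Saroglou \cite{Sar22}, who used it for $q=n$.

\medskip
\noindent{\it Case 1: $h'(\vartheta_0)=0$ for some $\vartheta_0\in(0,\pi)$.}
Replacing $e$ by $-e$ if necessary, we assume $\vartheta_0\leq\frac\pi2$. Let $\Sigma=\{\vartheta\leq\vartheta_0\}$. Let $\bar h$ be the even function that equals $h$ on $\Sigma$, and equals $h(\vartheta_0)$ between $\Sigma$ and $-\Sigma$. Then $\bar h$ is $C^{1,1}$ with $\nabla^2\bar h+\bar hI>0$ a.e., so it is the support function of an $o$-symmetric convex body.

Apply Lemma~\ref{BMweak} to the coordinates of the position vector of this body, and use \eqref{energy} with $k=0$. The spherical zone contributes equally to the two sides, and we obtain
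$$
0\leq\int_\Sigma h^p\rho^b\,(h\,\tr R-d\rho^2)=-\int_\Sigma h^p\rho^b\,\big(a\|\nabla h\|^2+b\,hQ\big).
$$
The equality follows from \eqref{div}, as $\nabla h=0$ on $\partial\Sigma$. Since $a,b\geq0$ are not both zero, $h$ is constant on $\Sigma$, and the equation forces $h=1$ there. On $(0,\pi)$, \eqref{MA} is a regular second order ordinary differential equation, so $h\equiv1$.

\medskip
\noindent{\it Case 2: $h'$ has no zero in $(0,\pi)$.}
We may assume that $h'>0$, and we seek a contradiction. Let $\gamma=\arctan(h'/h)\in(0,\frac\pi2)$. Then $\psi=\vartheta+\gamma\in(0,\pi)$ is the angle of $X$ and $e$, and
$$
(\log h)'=\tan\gamma,\qquad(\log\rho)'=\psi'\tan\gamma .
$$
The eigenvalues of $R$ are $\rho^2\psi'/h$ and, $n-2$ times, $\rho\sin\psi/\sin\vartheta$. Hence \eqref{MA} becomes
$$
\mu:=\frac{\psi'\sin\vartheta}{\sin\psi}=h^p\rho^{-q}\left(\frac{\sin\vartheta}{\sin\psi}\right)^d .
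$$
As $(p,q)\in T$ is different from $(1,n)$ and $(-n,-1)$, we can choose $t\in(0,1)$ with $\frac{n-q}{n+1}\leq t\leq\frac{1-p}{n+1}$. For $k=1-2t$, this means that
\begin{equation}\label{tchoice}
p-k\leq-dt\qquad\mbox{and}\qquad q-k\geq d(1-t).
\end{equation}
Let $\mu_0=\cos^k\gamma$ and $\zeta=\log(\mu/\mu_0)$. Then $\zeta\to0$ at both $0$ and $\pi$. Differentiation gives
$$
\zeta'\sin\vartheta=E-(\mu-\mu_0)\Gamma,
$$
where
$$
\Gamma=(q-k)\tan\gamma\sin\psi+d\cos\psi,\qquad E=(p-k)\tan\gamma\sin\vartheta+d\cos\vartheta-\mu_0\Gamma .
$$
We now use \eqref{tchoice} and the identities
$$
\cos\vartheta\sin\gamma=\sin\psi-\sin\vartheta\cos\gamma,\qquad\cos\psi\sin\gamma=\sin\psi\cos\gamma-\sin\vartheta .
$$
They yield
$$
\frac{E\sin\gamma}d\leq\sin\vartheta\left(\mu_0-(1-t)\cos\gamma-\frac t{\cos\gamma}\right)+\mu_0\sin\psi\left(\frac1{\mu_0}-t\cos\gamma-\frac{1-t}{\cos\gamma}\right).
$$
Both brackets are negative by the weighted arithmetic-geometric mean inequality. Thus $E<0$ on $(0,\pi)$.

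Near $0$, we have $\Gamma>0$, so $\zeta'<0$ wherever $\zeta\geq0$. As $\zeta(0+)=0$, this forces $\zeta<0$ near $0$. Near $\pi$, we have $\Gamma<0$, so $\zeta'<0$ wherever $\zeta\leq0$. As $\zeta(\pi-)=0$, this forces $\zeta>0$ near $\pi$. But $\zeta'<0$ at every zero of $\zeta$ in $(0,\pi)$, so $\zeta$ cannot pass from negative to positive values. This contradiction completes the proof. \hfill$\Box$

\medskip
The line $q-p=n-1$ is a true threshold.

\begin{lemma}\label{bifurcation}
For every $q\in\R$, there exist $p_m\to q-n+1$ such that \eqref{MA}, with $f\equiv1$ and exponents $(p_m,q)$, has a non-constant smooth positive solution with $R>0$.
\end{lemma}
\begin{proof}
We work with the $C^{2,\alpha}$ functions that depend only on $\langle x,e\rangle$. For every $p$, $h\equiv1$ is a solution, and the linearization there is $\Delta+q-p$. For $p=q-n+1$, its kernel is spanned by $\langle x,e\rangle$, and its range is the orthogonal complement of this function. The derivative of the linearization in $p$ is minus the identity, so the transversality condition holds. The theorem of Crandall, Rabinowitz \cite{CrR71} on bifurcation from a simple eigenvalue provides the solutions.
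\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{ranges} and \ref{even}}\label{secUnique}

The inverse function theorem used in \cite{CFL22,BoS24,BCLS} needs H\"older closeness. We replace it by an estimate for linear equations with unbounded coefficients, in the spirit of Trudinger \cite{Tru71}.

\begin{lemma}\label{local}
Let $(p_0,q_0)\in\R^2$, and let $\XX$ be a closed subspace of $L_2(S^{n-1})$ that contains no non-zero solution of $\Delta w+(q_0-p_0)w=0$. Then there exist $\eta\in(0,\frac12)$ and $C>1$ with the following properties. Let $|p-p_0|\leq\eta$ and $|q-q_0|\leq\eta$. Let $K$ and $\bar K$ be $\eta$-solutions for $(p,q)$ with densities $f$ and $\bar f$, whose support functions satisfy $\|h-1\|_\infty\leq\eta$ and $\|\bar h-1\|_\infty\leq\eta$.
\begin{description}
\item{(i)} If $h-\bar h\in\XX$, then $\|h-\bar h\|_\infty\leq C\|f-\bar f\|_\infty$.
\item{(ii)} If $h$ is smooth, then the linearization of \eqref{MA} at $h$ is injective on $\XX\cap C^2(S^{n-1})$.
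\end{description}
\end{lemma}
\begin{proof}
Suppose that (i) fails for $\eta=1/m$ and $C=m$, for all large $m$. Let $w=w_m=(h-\bar h)/\|h-\bar h\|_\infty$. By Lemma~\ref{regular} (iii), $h$ and $\bar h$ tend to $1$ in $C^1$ and in each $W^{2,r}$. Let $\bar U$ be the average over $t\in[0,1]$ of the cofactor matrix of $R_t=tR+(1-t)\bar R$. It is divergence free in the weak sense, and
$$
\det R-\det\bar R={\rm div}\big(\bar U\nabla(h-\bar h)\big)+(h-\bar h)\,\tr\bar U .
$$
Subtracting the two equations of the form $\det R=fh^{p-1}(h^2+\|\nabla h\|^2)^{b/2}$, we find
\begin{equation}\label{linear}
{\rm div}\,(\bar U\nabla w)=\langle Y,\nabla w\rangle+Zw+g .
\end{equation}
Here $Y\to0$ and $g\to0$ uniformly. In each $L_r$, we have $\bar U\to I$ and
$$
Z\to(p_0-1)+(n-q_0)-d=p_0-q_0 .
$$
By the concavity of $\log\det$, we have $\det R_t\geq\frac12$ for large $m$. Hence $\bar U\geq\Theta^{-1}I$ for $\Theta=2(\tr R+\tr\bar R)$, and $\Theta$ is bounded in each $L_r$.

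We apply Moser's iteration. Let $k=\|g\|_\infty+1/m$ and $v=\max\{w,0\}+k$. For $j\geq1$, testing \eqref{linear} with $v^{2j-1}-k^{2j-1}$ and using Young's inequality gives
$$
\int\Theta^{-1}\|\nabla(v^j)\|^2\leq Cj^2\int(\Theta+|Z|+1)\,v^{2j}.
$$
Let $s=\frac{4n}{2n+1}$ and $\sigma=\frac{4n}{2n-1}$. As $\Theta$ and $Z$ are bounded in $L_{2n}$, H\"older's inequality yields
\begin{equation}\label{Moser}
\|\nabla(v^j)\|_{L_s}\leq Cj\,\|v^j\|_{L_\sigma}.
\end{equation}
Since $\frac1s-\frac1\sigma=\frac1{2n}<\frac1d$, the space $W^{1,s}(S^{n-1})$ embeds compactly into $L_{\lambda\sigma}$ for some $\lambda>1$. Iterating \eqref{Moser} with $j=1,\lambda,\lambda^2,\ldots$ gives $\|v\|_\infty\leq C\|v\|_{L_\sigma}$. The same argument applies to $-w$, and therefore
$$
1=\|w\|_\infty\leq C\|w\|_{L_\sigma}+o(1).
$$
By \eqref{Moser} with $j=1$, the sequence $w_m$ is bounded in $W^{1,s}$. A subsequence converges weakly in $W^{1,s}$ and strongly in $L_\sigma$ to a non-zero $w_\infty\in\XX$. Passing to the limit in \eqref{linear} gives $\Delta w_\infty+(q_0-p_0)w_\infty=0$, which is a contradiction.

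A function in the kernel of the linearization satisfies \eqref{linear} with $\bar U=U$ and $g=0$, so the same argument proves (ii).
\end{proof}

\begin{prop}\label{criterion}
Assume that $q_0-p_0$ is not an eigenvalue of $-\Delta$.
\begin{description}
\item{(i)} If every sequence of $\eps_m$-solutions for $(p_0,q_0)$ with $\eps_m\to0$ tends to $B^n$, then $(p_0,q_0)$ has property {\rm(U)}.
\item{(ii)} If the same is true for $\eps_m$-solutions for any $(p_m,q_m)\to(p_0,q_0)$, then {\rm(U)} holds with common constants in a neighbourhood of $(p_0,q_0)$.
\end{description}
Statement (i) also holds for even densities and $o$-symmetric bodies, and then only the eigenvalues of even eigenfunctions need to be avoided.
\end{prop}
\begin{proof}
Let $\XX$ be $L_2(S^{n-1})$ or its even part, respectively, and take $\eta$ and $C$ from Lemma~\ref{local}. By hypothesis, if $\eps_0$ is small enough, then all the $\eps_0$-solutions in question satisfy $\|h-1\|_\infty\leq\eta$. Lemma~\ref{local} (i) gives uniqueness and \eqref{Lip}.

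For existence, we also require $\eps_0\leq\eta/(2C)$. First let $f\in\XX$ be smooth with $\|f-1\|_\infty\leq\eps_0$. Consider the set of $t\in[0,1]$ for which the density $1+t(f-1)$ has a solution $h\in\XX$ with $\|h-1\|_\infty\leq\eta$. This set contains $0$, and it is closed by the Blaschke selection theorem and weak continuity. Any such $h$ is smooth by Lemma~\ref{regular}, and Lemma~\ref{local} (i) with $\bar h\equiv1$ gives $\|h-1\|_\infty\leq\eta/2$. The linearization at $h$ is an elliptic operator of index zero from $\XX\cap C^{2,\alpha}$ to $\XX\cap C^\alpha$, so it is invertible by Lemma~\ref{local} (ii). Thus the set is also open, and it contains $t=1$.

A measurable $f\in\XX$ with $\|f-1\|_\infty\leq\eps_0$ is an $L_1$ limit of smooth functions in $\XX$ with the same bound. A subsequence of the corresponding bodies converges, and the limit solves \eqref{problem} by weak continuity.
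\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $-n<p<1$, then $n-1<n-p<2n$, so $n-p$ is not an eigenvalue of $-\Delta$. By Theorem~\ref{C0} and Proposition~\ref{criterion} (ii), property (U) holds with common constants in a neighbourhood of $(p,n)$. The $C^{2,\alpha}$ regularity follows from Lemma~\ref{regular} (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ranges}]
In cases (a), (b) and (c), we have $n-1<q-p<2n$. In case (d), we have $2n<q-p<3n+3$. So $q-p$ is never an eigenvalue of $-\Delta$, and Proposition~\ref{criterion} is available.

\smallskip
\noindent{\it Cases (b) and (c).} Theorem~\ref{C0} (i) settles (b) for $p>-n$, and this includes (c) for $q=n$. Now let $1\leq q<n$ and $-n\leq p<1-n$, which also covers the rest of (b). Any $\eps$-solution has $\int h^p<\infty$ by \eqref{total}. As $h$ is Lipschitz and $p<1-n$, it follows that $o\in{\rm int}\,K$. The pair $(-q,-p)$ satisfies the hypothesis of Theorem~\ref{C0} (i). By Lemma~\ref{polar}, the polars of $\eps_m$-solutions tend to $B^n$ if $\eps_m\to0$, and hence so do the solutions themselves.

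\smallskip
\noindent{\it Case (a).} Apply Lemma~\ref{local} with $(p_0,q_0)=(1,n)$, taking for $\XX$ the orthogonal complement of the linear functions. For the resulting $\eta$, let $\delta\leq\eta$ be given by Proposition~\ref{corner}. Let $q\leq n$ and $1-\delta<p<q-n+1$, so that $|p-1|\leq\eta$ and $|q-n|\leq\eta$.

By Proposition~\ref{corner}, any sequence of $\eps_m$-solutions for $(p,q)$ with $\eps_m\to0$ eventually satisfies $\|h_m-1\|_\infty\leq\eta$. Every limit $h$ of a subsequence is therefore a smooth positive solution for $f\equiv1$ with $\|h-1\|_\infty\leq\eta$. If $\Phi\in{\rm O}(n)$ fixes the vector $\int hx\,dx$, then $h\circ\Phi$ is also such a solution, and $h-h\circ\Phi\in\XX$. By Lemma~\ref{local} (i), $h=h\circ\Phi$. Thus $h$ is rotationally symmetric, and Theorem~\ref{revolution} gives $h\equiv1$. So $(p,q)$ has property (U).

The values $p\leq-1$ are covered by (b). By the proof of Theorem~\ref{main}, (U) holds in a neighbourhood of the compact segment $[-1,1-\delta]\times\{n\}$. Hence (a) holds if $\delta_n$ is small enough.

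\smallskip
\noindent{\it Case (d).} By Theorem~\ref{super}, a sequence of $\eps_m$-solutions with $\eps_m\to0$ is precompact. Each limit is a solution for $f\equiv1$ that contains $o$ in its interior. It is smooth by Lemma~\ref{regular}, and it equals $B^n$ by Theorem~\ref{isotropic} (ii) if $\delta_n$ is small enough. For $n=2$, this argument applies whenever $-7<p<-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
We have $q-p<2n$ and $q-p\neq0$, so $q-p$ is not the eigenvalue of an even eigenfunction. The theorem follows from Propositions~\ref{C0even} and \ref{criterion}.
\end{proof}

\end{document}
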